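\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fac}{Fact}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{\mathscr P}
\newcommand{\Q}{\mathscr Q}
\newcommand{\R}{\mathscr R}
\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathsf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\htop}{\mathbf h_{\mathsf{top}}}
\newcommand{\hP}{\mathbf h^{\mathsf P}}
\newcommand{\diam}{\mathsf{diam}}

\title[Positive entropy and chaos DC2 for amenable groups]{Every amenable group action with positive entropy is chaotic DC2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the statement in the title for every way of averaging over the group. Along F\o lner sequences, the packing entropy of the scrambled set can be made arbitrarily close to the topological entropy.
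\end{abstract}

\maketitle

\section{Introduction}

A continuous map of a compact metric space with positive topological entropy is Li--Yorke chaotic \cite{BGKM}. Confirming a conjecture of Sm\'ital, Downarowicz \cite{D1} showed that it has a DC2-scrambled Cantor set, and observed that DC2 is Li--Yorke chaos for the time averages of the distance (\emph{mean Li--Yorke chaos}). Downarowicz and Lacroix \cite{DL} improved the conclusion to uniform DC1$\frac12$, and Huang, Li and Ye \cite{HLY1} extended it from pairs to tuples. The stronger chaos DC1 may fail \cite{P}.

Later work has concerned other groups and other sets of times. Ordinary Li--Yorke chaos along any infinite subset of the group follows from positive entropy for amenable groups \cite{HLY2}, and even for sofic groups \cite{L}. Much less is known about DC2. Li and Qiao \cite{LQ} treated certain sequences of positive integers, and Huang and Jin \cite{HJ} treated one-sided averages in bi-orderable amenable groups. The result closest to ours is due to Liu, Xiao and Xu \cite{LXX}. They obtain DC2 along finite sets $F_n$ with $|F_n|\to\infty$ in an amenable group, under the hypothesis that mean stable sets are dense in the fibers over the Pinsker factor. They verify this hypothesis for subsets of $\mathbb N$, and for sets escaping to one side in a bi-orderable group. The restriction comes from the use of asymptotic pairs \cite{BHR}, which are asymptotic in one direction only. It excludes the squares $[-n,n]^2$ in $\mathbb Z^2$, and even the intervals $[-n,n]$ in $\mathbb Z$.

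We remove the order and the extra hypothesis, and we also determine how large a scrambled set can be. Throughout, $G$ is a countably infinite amenable group acting by homeomorphisms on a compact metric space $(X,d)$, with $d\le1$.

\begin{theorem}\label{main}
Suppose that $\htop(X,G)>0$.
\begin{enumerate}[\rm(1)]
\item Along every averaging sequence, in particular along every sequence of finite sets $F_n\subset G$ with $|F_n|\to\infty$, there is a DC2-scrambled Cantor set.
\item If $(F_n)$ is a F\o lner sequence and $\hP$ denotes the packing entropy along $(F_n)$, then
$$
\sup\{\hP(K): K\text{ is a Cantor set, DC2-scrambled along }(F_n)\}\ge\htop(X,G),
$$
with equality whenever $|F_n|/\log n\to\infty$.
\end{enumerate}
\end{theorem}

Packing entropy is recalled in Section \ref{pack}. The other terms have the following meaning.

\begin{definition}
An \emph{averaging sequence} is a sequence $(m_n)$ of probability measures on $G$ such that $m_n(g)\to0$ for every $g\in G$. A nonempty finite set is identified with the uniform measure on it. Define continuous pseudometrics
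$$
d_n(x,x')=\sum_{g\in G}m_n(g)\,d(gx,gx').
$$
A set is \emph{DC2-scrambled along $(m_n)$} if any two distinct points $x,x'$ in it satisfy
$$
\liminf_{n\to\infty}d_n(x,x')=0\quad\text{and}\quad\limsup_{n\to\infty}d_n(x,x')>0.
$$
Equivalently, $m_n\{g:d(gx,gx')<t\}$ has upper limit $1$ for every $t>0$, and lower limit less than $1$ for some $t>0$.
\end{definition}

Theorem \ref{main} follows from a more precise statement. Let $\mu$ be an invariant measure, and let $\pi$ be the map onto its Pinsker factor. A \emph{$k$-fold self-joining over the Pinsker factor} is an invariant probability measure on $X^k$, with all marginals equal to $\mu$, under which $\pi x_1=\dots=\pi x_k$ almost surely.

\begin{theorem}\label{precise}
Let $\mu$ be an ergodic measure with entropy $h_\mu>0$, let $A$ be a Borel set with $\mu(A)>0$, and let $(m_n)$ be an averaging sequence. There exist a Cantor set $K\subset A$ and numbers $t(k,\delta)>0$ with the following property.
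\begin{enumerate}
\item[\rm(i)] For every $\delta>0$ and every partition of $K$ into nonempty closed sets $K_1,\dots,K_k$ $(k\ge1)$, there is a subsequence of indices $n$ along which the $d_n$-diameter of each $K_i$ tends to zero, while for all $x_1\in K_1,\dots,x_k\in K_k$,
$$
m_n\{g: d(gx_i,gx_{i'})>t(k,\delta)\text{ for all }i\ne i'\}>1-\delta.
$$
\end{enumerate}
If $(m_n)$ is a F\o lner sequence $(F_n)$, then $K$ can be chosen to satisfy also:
\begin{enumerate}
\item[\rm(ii)] For every such partition and every ergodic $k$-fold self-joining $\lambda$ of $\mu$ over the Pinsker factor, there is a subsequence along which the empirical measures
$$
\omega_n(x_1,\dots,x_k)=\frac1{|F_n|}\sum_{g\in F_n}\boldsymbol\delta_{(gx_1,\dots,gx_k)}
$$
converge to $\lambda$, uniformly on $K_1\times\dots\times K_k$.
\item[\rm(iii)] $\hP(K)\ge h_\mu$.
\end{enumerate}
\end{theorem}

Both theorems also hold for a continuous, possibly noninvertible, map $T$, with $m_n$ carried by $\{0,1,2,\dots\}$ and with $F_n=[0,n-1]$ as the F\o lner sequence (Section \ref{noninv}). To our knowledge, Theorem \ref{main}(2) and Theorem \ref{precise} are new already in this setting, which is that of \cite{D1}. The final remarks of \cite{D1} ask whether positive entropy forces some pairs to be together while others are apart. By (i), every such pattern occurs, with upper density as close to one as we like.

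The main step of the proof replaces asymptotic pairs by couplings of $\mu$ with itself under which $gx$ and $gx'$ are close, with high probability, for each distant $g$. We tile $G$, erase a small random proportion of the tiles, and resample the point given its name on the remaining tiles. This has a definite chance of moving the point out of any given set that is not Pinsker measurable. A semigroup argument then shows that such couplings approximate independent sampling in a Pinsker fiber. Ornstein and Weiss \cite{OW} used the erasure of a small proportion of the coordinates to find mean asymptotic pairs for $\mathbb Z$-actions, and our couplings are relatives of Gordin's homoclinic transformations \cite{G}. The plan of building the scrambled set in the support of one fiber measure is taken from \cite{HLY1}.

We fix $\mu$ as in Theorem \ref{precise}. Partitions of $X$ are finite and Borel, and logarithms are natural. For finite $F\subset G$ we write $\p^F=\bigvee_{g\in F}g^{-1}\p$. F\o lner sequences satisfy $|gF_n\triangle F_n|/|F_n|\to0$ for all $g$, and $h(\p)$ is the limit of $H(\p^{F_n})/|F_n|$, which is the same for all of them. For this, the mean ergodic theorem and the variational principle, see \cite{KL}.

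\section{Some tools}

\subsection{Pinsker factor}

The Pinsker sigma-algebra $\Pi$ consists of the sets $B$ with $h(\{B,B^c\})=0$. It is invariant. Let $\pi:(X,\mu)\to(Y,\nu)$ be the corresponding factor map, and let $\mu=\int\mu_y\,d\nu(y)$ be the disintegration. The next three facts are known; we include the short arguments.

\begin{fac}\label{inf}
$H(\p^F|\Pi)\ge|F|\,h(\p)$ for every finite $F\subset G$.
\end{fac}

\begin{proof}
Let $\R$ be a $\Pi$-measurable partition and let $E\subset G$ be finite. The sets $Fc$, $c\in F^{-1}E$, cover each point of $E$ exactly $|F|$ times. Shearer's inequality gives
$$
|F|\,H(\p^E|\R^{F^{-1}E})\le\sum_{c\in F^{-1}E}H(\p^{Fc}|c^{-1}\R)=|F^{-1}E|\,H(\p^F|\R).
$$
Divide by $|E|$ and let $E$ run through a F\o lner sequence. Since $h(\R)=0$, we get $|F|h(\p)\le H(\p^F|\R)$. Now let $\R$ increase to $\Pi$.
\end{proof}

\begin{fac}\label{atom}
Almost every $\mu_y$ is nonatomic.
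\end{fac}

\begin{proof}
The invariant function $\mu_{\pi x}(\{x\})$ equals a constant $a$ almost everywhere. If $a>0$, then $H(\p^F|\Pi)\le\log(1/a)$ for all $\p$ and $F$, and Fact \ref{inf} gives $h_\mu=0$.
\end{proof}

\begin{fac}\label{sm}
Along any F\o lner sequence, $H_{\mu_y}(\p^{F_n})/|F_n|\to h(\p)$ in $L^1(\nu)$.
\end{fac}

\begin{proof}
Let $I_n$ be the information function of $\p^{F_n}$ with respect to $\mu$. By the Shannon--McMillan Theorem for amenable groups \cite{Ki}, $I_n/|F_n|\to h(\p)$ in $L^1(\mu)$. The difference $\int I_n\,d\mu_y-H_{\mu_y}(\p^{F_n})$ is nonnegative. Its $\nu$-integral is $H(\p^{F_n})-H(\p^{F_n}|\Pi)$, which is $o(|F_n|)$ by Fact \ref{inf}.
\end{proof}

We also use the tiling theorem of \cite{DHZ}: for any finite $D\subset G$ and $\eps>0$, the group can be partitioned into right translates of finitely many finite sets $L$, each satisfying $|gL\triangle L|<\eps|L|$ for $g\in D$. Since $H(\Q^{Lc})=H(\Q^L)$, it has the following consequence.

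\begin{fac}\label{tile}
For every partition $\Q$ and $\eta>0$ there is a partition of $G$ into finite \emph{tiles} $L$ such that $H(\Q^L)\le(h(\Q)+\eta)|L|$ for every tile, and $\bigcup_LLL^{-1}$ is finite.\qed
\end{fac}

\subsection{Couplings which are small at infinity}\label{coup}

Let $\M$ be the set of Markov operators on real $L^2(\mu)$ (positivity preserving, with $M1=M^*1=1$) which fix all $\Pi$-measurable functions. It contains the conditional expectation $\E_{\mathfrak A}$ for every sigma-algebra $\mathfrak A\supset\Pi$. It is a convex semigroup of contractions. In the weak operator topology it is compact and metrizable, and multiplication is separately continuous. A contraction and its adjoint have the same fixed vectors, so $\E_\Pi M=\E_\Pi$ for $M\in\M$.

Each $M\in\M$ defines a measure $\lambda_M$ on $X\times X$, with both marginals $\mu$, by
$$
\int f(x)f'(x')\,d\lambda_M=\langle f,Mf'\rangle.
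$$
We have $\pi x=\pi x'$ for $\lambda_M$-almost all $(x,x')$, because $\lambda_M(B\times B^c)=0$ for $B\in\Pi$. Put
$$
c_g(M)=\int d(gx,gx')\,d\lambda_M,\qquad c(M)=\limsup_{g\to\infty}c_g(M),
$$
where $g\to\infty$ means that $g$ leaves every finite set. Each $c_g$ is affine and continuous on $\M$, so $c$ is convex. The measure $\lambda_{MN}$ is the law of $(x,x'')$ in a triple with $(x,x')\sim\lambda_M$ and $(x',x'')\sim\lambda_N$. Thus the triangle inequality gives
\begin{equation}\label{subadd}
c(MN)\le c(M)+c(N).
\end{equation}

It is essential in the next lemma that the lower bound does not depend on $\eps$.

\begin{lemma}\label{erase}
Let $\p=\{B,B^c\}$ and $h=h(\p)>0$. For every $\eps\in(0,1)$ there is $M\in\M$ with $c(M)\le2\eps$ and $\lambda_M(B\times B^c)\ge h^2/8$.
\end{lemma}

\begin{proof}
Choose a partition $\Q\succcurlyeq\p$ into sets of diameter at most $\eps$. Take the tiling of Fact \ref{tile} for $\Q$ and $\eta=\eps h/2$, and let $D=\bigcup_LLL^{-1}$.

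Let $E$ be a nonempty finite union of tiles, split into two disjoint unions of tiles: $R$ (erased) and $S$ (retained). Conditional mutual information is monotone, so by Facts \ref{inf} and \ref{tile},
\begin{align*}
H(\p^R|\Pi)-H(\p^R|\Q^S\vee\Pi)&\le H(\Q^R|\Pi)+H(\Q^S|\Pi)-H(\Q^E|\Pi)\\
&\le(h(\Q)+\eta)|E|-h(\Q)|E|=\eta|E|.
\end{align*}
Write $\mathfrak A(S,a)=\Q^{Sa^{-1}}\vee\Pi$. Invariance, subadditivity and Fact \ref{inf} now yield
\begin{equation}\label{left}
\sum_{a\in R}H(\p|\mathfrak A(S,a))=\sum_{a\in R}H(a^{-1}\p|\Q^S\vee\Pi)\ge h|R|-\eta|E|.
\end{equation}

Put each tile of $E$ into $R$ independently with probability $\eps$, and let $\mathbb P$ and $\mathbb E$ refer to this choice. Since $\mathbb E|R|=\eps|E|$, the operator
$$
M_E=\frac1{\eps|E|}\,\mathbb E\sum_{a\in R}\E_{\mathfrak A(S,a)}
$$
is a convex combination of elements of $\M$. By \eqref{left}, the same convex combination of the numbers $H(\p|\mathfrak A(S,a))$ is at least $h-\eta/\eps=h/2$.

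The inequality $-p\log p\le\sqrt p\,(1-p)$ on $[0,1]$ implies $H(p,1-p)\le\sqrt{2p(1-p)}$. Taking $p=\E_{\mathfrak A}1_B$ and integrating, we get
$$
H(\p|\mathfrak A)\le\sqrt{2\langle1_B,\E_{\mathfrak A}1_{B^c}\rangle}
$$
for any $\mathfrak A$. By concavity of the square root,
\begin{equation}\label{move}
\lambda_{M_E}(B\times B^c)=\langle1_B,M_E1_{B^c}\rangle\ge h^2/8.
\end{equation}

If $ga\in S$, then $g^{-1}\Q$ is $\mathfrak A(S,a)$-measurable, and hence $c_g(\E_{\mathfrak A(S,a)})\le\eps$. Let $g\notin D$ and $a\in E$. Then $a$ and $ga$ lie in different tiles, so $\mathbb P(a\in R,\ ga\notin S)$ equals $\eps^2$ if $ga\in E$, and $\eps$ otherwise. Therefore
\begin{equation}\label{cost}
c_g(M_E)\le\eps+\frac1{\eps|E|}\sum_{a\in E}\mathbb P(a\in R,\ ga\notin S)\le2\eps+\frac{|gE\setminus E|}{|E|}.
\end{equation}

Finally, let $E_n$ be the union of the tiles meeting $F_n$, where $(F_n)$ is any F\o lner sequence. As $F_n\subset E_n\subset DF_n$, the sets $E_n$ form a F\o lner sequence too. Let $M$ be a cluster point of $(M_{E_n})$. Then \eqref{move} passes to $M$, and \eqref{cost} gives $c_g(M)\le2\eps$ for all $g\notin D$.
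\end{proof}

The next proof uses the minimal norm argument from the Alaoglu--Birkhoff ergodic theorem.

\begin{lemma}\label{approx}
For every $f\in L^2(\mu)$ and $\eps>0$ there is $M\in\M$ with $c(M)<\eps$ and $\|Mf-\E_\Pi f\|_2<\eps$.
\end{lemma}

\begin{proof}
The sets $\M_\eps=\{M\in\M:c(M)<\eps\}$ are convex and contain the identity. Let $\mathcal S=\bigcap_{\eps>0}\overline{\M_\eps}$. By \eqref{subadd} and separate continuity, $\overline{\M_\eps}\cdot\overline{\M_\eps}\subset\overline{\M_{2\eps}}$, so $\mathcal S$ is a compact convex semigroup. Lemma \ref{erase} and compactness show that
\begin{equation}\label{fixed}
\text{if }B\notin\Pi,\text{ then }\lambda_M(B\times B^c)>0\text{ for some }M\in\mathcal S.
\end{equation}

The weakly compact convex set $\mathcal Sf$ has a unique element $f_0$ of least norm. Every $M\in\mathcal S$ is a contraction mapping this set into itself, so $Mf_0=f_0$. Hence
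$$
\int(f_0(x)-f_0(x'))^2\,d\lambda_M=2\|f_0\|_2^2-2\langle f_0,Mf_0\rangle=0.
$$
By \eqref{fixed}, all the sets $\{f_0>t\}$ belong to $\Pi$. Thus $f_0=\E_\Pi f_0=\E_\Pi f$. It follows that $\E_\Pi f$ lies in the weak closure of the convex set $\M_\eps f$, which is also its norm closure.
\end{proof}

For a Borel set $B$, let $B_y$ be the topological support of the restriction of $\mu_y$ to $B$. We write $d_n(x,Z)=\inf_{z\in Z}d_n(x,z)$, with $d_n(x,\emptyset)=1$. The following lemma says that, in the pseudometrics $d_n$, a set of positive measure comes close to most of the fiber.

\begin{lemma}\label{blow}
For every Borel set $B$ and every averaging sequence,
$$
\lim_{n\to\infty}\int\mu_y(B)\int d_n(x,B_y)\,d\mu_y(x)\,d\nu(y)=0.
$$
\end{lemma}

\begin{proof}
Put $\varphi_n(x)=d_n(x,B_{\pi x})$. This function is measurable: for $r\le1$ we have $\varphi_n(x)<r$ exactly when $\mu_{\pi x}\{x'\in B:d_n(x,x')<r\}>0$. The integral in the statement equals $\langle\varphi_n,\E_\Pi1_B\rangle$.

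Take $M$ from Lemma \ref{approx} for $f=1_B$ and a given $\eps$. Almost every $x'\in B$ lies in $B_{\pi x'}$, and $\pi x=\pi x'$ holds $\lambda_M$-almost surely. So $\varphi_n(x)1_B(x')\le d_n(x,x')$ holds $\lambda_M$-almost surely. Consequently,
$$
\langle\varphi_n,\E_\Pi1_B\rangle\le\eps+\langle\varphi_n,M1_B\rangle\le\eps+\sum_gm_n(g)c_g(M).
$$
The $m_n$-mass of any finite set tends to zero, so the upper limit of the right side is at most $2\eps$.
\end{proof}

\subsection{Packing entropy}\label{pack}

This notion is due to Feng and Huang \cite{FH}, and was extended to amenable groups in \cite{DZZ}. Fix a F\o lner sequence $(F_n)$. For $Z\subset X$, $s\ge0$ and $\eps>0$ let
$$
P^s_\eps(Z)=\lim_{N\to\infty}\sup\sum_ie^{-s|F_{n_i}|}.
$$
The supremum is over all countable families of pairwise disjoint balls
$$
\{x:d(gx,gx_i)\le\eps\text{ for all }g\in F_{n_i}\},\qquad x_i\in Z,\quad n_i\ge N.
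$$
Let $\hP(Z,\eps)$ be the infimum of those $s$ for which $Z$ has countable covers $(Z_j)$ with arbitrarily small $\sum_jP^s_\eps(Z_j)$. Then $\hP(Z)=\sup_{\eps>0}\hP(Z,\eps)$.

If $|F_n|/\log n\to\infty$, then
\begin{equation}\label{upper}
\hP(Z)\le\htop(X,G)\quad\text{for all }Z\subset X.
\end{equation}
Indeed, let $s>s'>\htop(X,G)$. For large $n$, a disjoint family has at most $e^{s'|F_n|}$ balls with $n_i=n$. The series $\sum_ne^{(s'-s)|F_n|}$ converges, so $P^s_\eps(X)=0$.

Call a set \emph{$(d_n,\eps)$-separated} if $d_n(x,x')>\eps$ for any two distinct points in it.

\begin{fac}\label{baire}
Let $K$ be a nonempty compact set and let $s,\eps>0$. Suppose that each nonempty relatively open subset of $K$ contains, for infinitely many $n$, a $(d_n,\eps)$-separated set of at least $e^{s|F_n|}$ points. Then $\hP(K)\ge s$.
\end{fac}

\begin{proof}
If $K\subset\bigcup_jZ_j$, then by Baire's theorem some $Z_j\cap K$ is dense in a nonempty relatively open subset of $K$. The separated sets there can be perturbed into $Z_j$. The balls of radius $\eps/2$ around their points are disjoint, so $P^{s'}_{\eps/2}(Z_j)\ge1$ for all $s'\le s$.
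\end{proof}

\section{The main proof}

\subsection{Measure-theoretic part of the proof}\label{choice}

We prove Theorem \ref{precise}. By regularity we may assume that $A$ is compact. We may also pass to a subsequence of $(m_n)$, since (i), (ii) and the hypothesis of Fact \ref{baire} carry over from a subsequence to the whole sequence.

We list countably many convergences, each of which holds in $L^1(\nu)$. Items (b) and (c) are needed only in the F\o lner case.

\smallskip
(a) For each $U$ in a countable base of $X$, Lemma \ref{blow} gives
$$
\mu_y(A\cap U)\int d_n(x,(A\cap U)_y)\,d\mu_y(x)\to0.
$$

(b) Let $\rho$ be the Kantorovich metric on probability measures on $X^k$ associated with the metric $\sum_id(x_i,z_i)$. It induces the weak-star topology, and
\begin{equation}\label{kant}
\rho(\omega_n(\mathbf x),\omega_n(\mathbf z))\le\sum_{i=1}^kd_n(x_i,z_i).
\end{equation}
For each $k$, fix a countable dense subset $\mathcal J_k$ of the set of ergodic $k$-fold self-joinings over the Pinsker factor. Disintegrate $\lambda\in\mathcal J_k$ over $y=\pi z_1=\dots=\pi z_k$ as $\int\lambda_y\,d\nu(y)$. For almost every $y$, all marginals of $\lambda_y$ equal $\mu_y$. By the mean ergodic theorem,
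$$
\int\rho(\omega_n(\mathbf z),\lambda)\,d\lambda_y(\mathbf z)\to0.
$$

(c) For each rational $s\in(0,h_\mu)$, fix a partition $\p=\{P_1,\dots,P_l\}$ and $\eta\in(0,\frac14)$ such that
\begin{equation}\label{eta}
h(\p)-H(2\eta,1-2\eta)-2\eta\log l>s.
\end{equation}
Fix also compact sets $C_i\subset P_i$ whose union $C$ has $\mu(C)>1-\eta$. By Fact \ref{sm} and the mean ergodic theorem,
$$
\frac1{|F_n|}H_{\mu_y}(\p^{F_n})\to h(\p),\qquad\frac1{|F_n|}\sum_{g\in F_n}\mu_y(g^{-1}C)\to\mu(C).
$$

\smallskip
We pass to a subsequence along which all these convergences hold almost everywhere, and we keep this subsequence from now on.

To keep points apart we use Fatou's lemma, as in \cite{HLY2,L}. For $\mathbf z\in X^k$ and $t>0$ let
$$
u_{n,k,t}(\mathbf z)=m_n\{g:d(gz_i,gz_{i'})\le2t\text{ for some }i\ne i'\}.
$$
The measure $\sigma_k=\int\mu_y^{\otimes k}\,d\nu(y)$ is invariant. Hence
$$
\int\Bigl(\liminf_n\int u_{n,k,t}\,d\mu_y^{\otimes k}\Bigr)d\nu(y)\le\sigma_k\{\mathbf z:d(z_i,z_{i'})\le2t\text{ for some }i\ne i'\}.
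$$
By Fact \ref{atom}, the right side tends to zero with $t$. The integrand on the left is monotone in $t$, so for almost every $y$ and every $k$,
\begin{equation}\label{fatou}
\lim_{t\to0}\liminf_n\int u_{n,k,t}\,d\mu_y^{\otimes k}=0.
\end{equation}

Now fix one $y$ for which (a), (b), (c) and \eqref{fatou} hold, $\mu_y$ is nonatomic, and $\mu_y(A)>0$. Then $\Omega=A_y$ is a nonempty perfect compact subset of $A$. For every nonempty relatively open $V\subset\Omega$ we have
\begin{equation}\label{star}
\int d_n(x,V)\,d\mu_y(x)\to0.
\end{equation}
To see this, take a basic set $U$ meeting $\Omega$ with $\overline U\cap\Omega\subset V$. Then $\mu_y(A\cap U)>0$ and $(A\cap U)_y\subset V$, so (a) applies.

\smallskip
A \emph{target of order $k$} is a sequence of Borel sets $W_n\subset X^k$ such that $\limsup_n\theta(W_n)>0$ for some probability measure $\theta$ on $X^k$ with all marginals $\mu_y$. We use a countable list of targets, of two kinds.
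\begin{itemize}
\item For $k,q\ge1$ and $\delta=1/q$, choose $t=t(k,\delta)>0$ so that the lower limit in \eqref{fatou} is less than $\delta/4$. By Markov's inequality, $W_n=\{u_{n,k,t}<\delta/2\}$ is a target, with $\theta=\mu_y^{\otimes k}$.
\item In the F\o lner case, for $k,q\ge1$ and $\lambda\in\mathcal J_k$, let $W_n=\{\mathbf z:\rho(\omega_n(\mathbf z),\lambda)<1/q\}$. By (b) this is a target, with $\theta=\lambda_y$.
\end{itemize}

\begin{lemma}\label{shadow}
Let $(W_n)$ be a target of order $k$, let $\V$ be a finite family of nonempty relatively open subsets of $\Omega$, let $\chi:\V\to\{1,\dots,k\}$, and let $j\ge1$. There exist $n\ge j$, a point $\mathbf z\in W_n$, and nonempty relatively open sets $V'\subset V$ $(V\in\V)$ such that
$$
d_n(x,z_{\chi(V)})<1/j\quad\text{for all }V\in\V\text{ and }x\in V'.
$$
\end{lemma}

\begin{proof}
By \eqref{star}, the $\theta$-measure of the set of $\mathbf z$ with $d_n(z_{\chi(V)},V)<1/j$ for all $V\in\V$ tends to one. So this set meets $W_n$ for some $n\ge j$. Take $\mathbf z$ in the intersection, and put $V'=\{x\in V:d_n(x,z_{\chi(V)})<1/j\}$.
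\end{proof}

\subsection{Counting separated points}

This subsection concerns the F\o lner case. We combine \eqref{star} with a version of the Hamming ball estimates of \cite{Ka} and \cite{D1}.

\begin{lemma}\label{count}
For each rational $s\in(0,h_\mu)$ there is $\eps_s>0$ such that every nonempty relatively open $V\subset\Omega$ contains, for all large $n$, a $(d_n,\eps_s)$-separated set of at least $e^{s|F_n|}$ points.
\end{lemma}

\begin{proof}
Take $\p$, $\eta$ and $C_i$ from (c). Choose $r>0$ such that different sets $C_i$ are more than $2r$ apart, and put $\eps_s=r\eta/2$. Let $Z$ be a maximal $(d_n,\eps_s)$-separated subset of $V$; it is finite by compactness. For $x\in X$ let $z(x)$ be a $d_n$-nearest point of $Z$, chosen measurably. Then $d_n(x,z(x))\le d_n(x,V)+\eps_s$. By \eqref{star}, for large $n$,
\begin{equation}\label{near}
\int d_n(x,z(x))\,d\mu_y(x)<r\eta.
\end{equation}

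Let $\psi:X\to\{1,\dots,l\}$ equal $i$ on the $r$-neighborhood of $C_i$, for each $i$. We use $\psi(gz(x))$ as a guess for the atom of $\p$ containing $gx$. The guess is correct unless $gx\notin C$ or $d(gx,gz(x))\ge r$. By (c) and \eqref{near}, the $\mu_y$-probability of an error, averaged over $g\in F_n$, is less than $2\eta$ for large $n$. Apply Fano's inequality to each $g^{-1}\p$, conditioned on $z(x)$. Subadditivity and concavity give
$$
H_{\mu_y}(\p^{F_n})\le\log|Z|+|F_n|\bigl(H(2\eta,1-2\eta)+2\eta\log l\bigr).
$$
By (c) and \eqref{eta}, $\log|Z|\ge s|F_n|$ for large $n$.
\end{proof}

\subsection{Construction of the Cantor set}

Enumerate the listed targets, and the rationals in $(0,h_\mu)$. We construct finite families $\V_j$ of nonempty relatively open subsets of $\Omega$, starting from $\V_0=\{\Omega\}$. The passage from $\V_{j-1}$ to $\V_j$ has two stages.

\emph{Splitting.} In each $V\in\V_{j-1}$ choose a finite set of at least two points. In the F\o lner case, let it contain, for each of the first $j$ rationals $s$, a separated set given by Lemma \ref{count} with some $n\ge j$. Surround the chosen points by relatively open sets of diameter less than $1/j$, with pairwise disjoint closures contained in $V$. Take these so small that the finitely many separation inequalities persist when each point is moved within its neighborhood.

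\emph{Shrinking.} Consider each of the first $j$ targets, together with each map $\chi$ from the family of all these neighborhoods to $\{1,\dots,k\}$, where $k$ is the order of the target. There are finitely many such pairs. Apply Lemma \ref{shadow} to them one after another, each time replacing the current sets $V$ by the sets $V'$. Shrinking preserves the inequalities already obtained. The resulting family is $\V_j$.

The closure of each member of $\V_j$ lies in a member of $\V_{j-1}$. Hence
$$
K=\bigcap_j\bigcup_{V\in\V_j}\overline V=\bigcap_j\bigcup_{V\in\V_j}V
$$
is a Cantor subset of $A$. It meets every member of every $\V_j$.

\subsection{Verification of DC2}

Let $K_1,\dots,K_k$ be a partition of $K$ into nonempty closed sets. For large $j$, each set $K\cap V$ with $V\in\V_j$ lies in a single $K_i$, and this defines a map $\chi(V)=i$. So for every listed target $(W_n)$ of order $k$ and all large $j$, there are $n\ge j$ and $\mathbf z\in W_n$ such that
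\begin{equation}\label{follow}
d_n(x,z_i)<1/j\quad\text{for all }i\text{ and all }x\in K_i.
\end{equation}
In particular, each $K_i$ has $d_n$-diameter at most $2/j$. Let $\mathbf x\in K_1\times\dots\times K_k$.

For (i) it suffices to treat $\delta=1/q$. Use the target of the first kind, with $t=t(k,\delta)$. Outside a set of $g$ of $m_n$-measure less than $\delta/2$, the points $gz_i$ are more than $2t$ apart. By \eqref{follow}, outside a set of $m_n$-measure at most $2k/(jt)$ we have $d(gx_i,gz_i)<t/2$ for all $i$. For the remaining $g$, the points $gx_i$ are more than $t$ apart. Since $2k/(jt)<\delta/2$ for large $j$, this proves (i).

For (ii), use a target of the second kind. By \eqref{kant} and \eqref{follow},
$$
\rho(\omega_n(\mathbf x),\lambda)<1/q+k/j.
$$
Thus $\liminf_n\sup_{\mathbf x}\rho(\omega_n(\mathbf x),\lambda)=0$ for every $\lambda\in\mathcal J_k$, and hence for every $\lambda$ in the closure of $\mathcal J_k$. This proves (ii).

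For (iii), fix a rational $s\in(0,h_\mu)$ and a nonempty relatively open subset of $K$. For all large $j$ it contains $K\cap V$ for some $V\in\V_{j-1}$. The points chosen in $V$ at the splitting stage can be moved into $K$ within their neighborhoods. This gives, for some $n\ge j$, a $(d_n,\eps_s)$-separated subset of $K\cap V$ with at least $e^{s|F_n|}$ points. Fact \ref{baire} yields $\hP(K)\ge s$, and Theorem \ref{precise} is proved.

\smallskip
Any two distinct points $x,x'\in K$ satisfy $\liminf d_n(x,x')=0$, by (i) with $k=1$. They can be separated by a partition of $K$ into two closed sets, so (i) also gives $\limsup d_n(x,x')\ge\frac12t(2,\frac12)$. Thus $K$ is DC2-scrambled. By the variational principle, $\htop(X,G)$ is the supremum of the entropies of ergodic measures. Together with (iii) and \eqref{upper}, this proves Theorem \ref{main}.\qed

\subsection{Noninvertible maps}\label{noninv}

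Let $T:X\to X$ be continuous, let $\mu$ be ergodic with positive entropy, and let $A$ be compact with $\mu(A)>0$. Let $(\tilde X,\tilde\mu,\tilde T)$ be the natural extension, realized on the compact space of full orbits, and let $\mathsf p:\tilde X\to X$ be the zero coordinate.

We run the proof for this $\mathbb Z$-action and the set $\mathsf p^{-1}A$, with the continuous pseudometric $d(\mathsf p\,\cdot,\mathsf p\,\cdot)$ in place of $d$. Only the diameters at the splitting stage are measured in a genuine metric on $\tilde X$. Section \ref{coup} applies without change to a continuous pseudometric. Three points of Section \ref{choice} need attention.
\begin{itemize}
\item In (b), choose $\mathcal J_k$ on $X^k$, replace its members by their natural extensions, and evaluate $\rho$ after projecting to $X^k$. The Pinsker sigma-algebra of $\tilde\mu$ is $\mathsf p^{-1}\Pi$, both being generated by the remote futures of partitions of $X$ (see \cite{D2}). So these extensions are ergodic self-joinings over the Pinsker factor.
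\item In (c), choose $\p$ and $C_i$ in $X$, and lift them by $\mathsf p$.
\item For \eqref{fatou}, the set $N=\{(z,z'):\mathsf pz=\mathsf pz'\}$ must be $\sigma_2$-null. The sets $(\tilde T\times\tilde T)^iN$, $i\ge0$, all have the same measure and decrease to the diagonal, which is null by Fact \ref{atom}.
\end{itemize}
We obtain a Cantor set $\tilde K\subset\mathsf p^{-1}A$. Since the $m_n$ are carried by nonnegative times, (i) with $k=2$ shows that $\mathsf p$ is injective on $\tilde K$. The Cantor set $K=\mathsf p(\tilde K)$ satisfies (i), (ii) and the hypothesis of Fact \ref{baire}. Section \ref{pack} does not use invertibility, so both theorems follow for $T$.

\section{Final remarks}

\begin{rem}
The class of averages cannot be enlarged. If $x\ne x'$ and $d_n(x,x')\to0$ along a subsequence, then $m_n(g)\to0$ along it for each $g$. So an action with positive entropy has a DC2-scrambled pair along a sequence of probability measures if and only if that sequence has an averaging subsequence. Point masses are allowed, so Theorem \ref{main} includes Li--Yorke chaos along infinite subsets of $G$ \cite{HLY2}.
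\end{rem}

\begin{rem}
The supremum in Theorem \ref{main}(2) need not be attained. Take a disjoint union of subshifts with strictly increasing entropies, compactified by a fixed point. Every scrambled set lies in one of the subshifts.

Packing entropy also cannot be replaced by Bowen's dimensional entropy, which was used to measure Li--Yorke scrambled sets in \cite{FHYZ}. Let $K$ be DC2-scrambled for a map $T$ along $F_n=[0,n-1]$, and let $x_0\in K$. Partition $X$ into $l$ sets of diameter at most $\eps$, and let $0<\eta<\frac12$. If $d_n(x,x_0)<\eta\eps/2$, then $d(T^ix,T^ix_0)\ge\eps/2$ for fewer than $\eta n$ times $i<n$. So these points $x$ can be covered by at most $e^{n(H(\eta,1-\eta)+\eta\log l)}$ sets whose first $n$ images have diameter at most $\eps$. Every $x\in K$ is such a point for infinitely many $n$, and $\eta$ is arbitrary. Hence the Bowen entropy of $K$ is zero.
\end{rem}

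\begin{rem}
The entropy of an open cover $\mathcal U$ equals $\inf_F|F|^{-1}\log N(\mathcal U^F)$, where $N(\cdot)$ is the least size of a subcover. This formula makes sense for any group and defines the \emph{naive} entropy. With this definition, Theorem \ref{main} fails without amenability. An example with an infinitely generated group and point masses is given in \cite{L}. Here is one for balls in the free group $G$ of rank three.

Consider the $6$-regular Cayley tree with edges $\{a,sa\}$, where $s$ is a generator. Let $X$ be the set of harmonic functions $u:G\to[0,1]$, with $(gu)(a)=u(ag)$. Let $d(u,v)=\sum_aw(a)|u(a)-v(a)|$ for a strictly positive probability vector $w$. If $u\ne v$, then $|u-v|$ is a nonzero subharmonic function, so its means over the spheres around the unit $1_G$ are nondecreasing and eventually positive. Since $d(gu,gv)\ge w(1_G)|u(g)-v(g)|$, we get $\liminf d_n(u,v)>0$ along the balls. There is no scrambled pair.

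Now let $F\subset G$ be finite. The leaves of the subtree spanned by $F$ lie in $F$, and there are at least as many leaves as vertices of degree three or more. So the set $J$ of points of $F$ having degree at most two in this subtree satisfies $|J|\ge|F|/2$. For $g\in J$, let $D_g$ be the set of ends reached from $g$ through the edges at $g$ which are not in the subtree. These sets are disjoint, and $D_g$ has harmonic measure at least $\frac23$ as seen from $g$. For $J'\subset J$, the harmonic measure of $\bigcup_{g\in J'}D_g$ is therefore an element of $X$ which is at least $\frac23$ on $J'$ and at most $\frac13$ on $J\setminus J'$. For the cover $\mathcal U$ by $\{u(1_G)<\frac23\}$ and $\{u(1_G)>\frac13\}$, this gives $N(\mathcal U^F)\ge2^{|F|/2}$. The naive entropy is positive.

We have not been able to decide whether positive \emph{sofic} entropy implies DC2 along every averaging sequence. What is missing is a substitute for Lemma \ref{erase}.
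\end{rem}

\end{document}
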